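\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Limits on the Size-Averaged Band Gap in Silicon Nanocrystallites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spread of sizes lowers the gap measured on an ensemble of nanocrystallites, and this effect has been invoked to reconcile theory with experiment in Si. We determine how large it can be, over all size distributions of a given relative width $s$ which yield a single-peaked line. For an upshift $C/d^n$ and volume weighting we obtain the best possible bounds on the luminescence peak, the extrapolated edge and the centroid of the spectrum. They hold below the critical width $s_c=[(n+1)(n+3)]^{-1/2}$. Above it all three can approach the bulk gap. The reduction required in Si is impossible for $s\le 0.25$, whatever the shape of the distribution.
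\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}
Quantum confinement widens the gap of a semiconductor nanocrystallite, or quantum dot \cite{efros,brus}. Calculations give this upshift for one dot of a definite diameter, while most measurements are made on many dots of different diameters. A test of the theory is only as reliable as the average which connects the two.

Early treatments of this average used Gaussian or log-normal distributions \cite{john,yori,trwoga}. Ranjan, Kapoor and Singh (RKS) \cite{rks} derived the displacement of the photoluminescence (PL) peak in the log-normal case and used it to reconcile a first-principles gap with experiment. Later work has added size-dependent rates and quantum yields \cite{meier,yu}, \textit{ab initio} single-dot spectra \cite{guerra} and homogeneous broadening \cite{niko}. Each of these calculations starts from a specified distribution. Conversely, the distribution can be inferred from a spectrum once the size dependence of the gap is assumed \cite{ferreira}, and photon correlations can isolate the single-dot line shape \cite{horowitz}. To our knowledge none of these approaches bounds the effect over all distributions, so none can rule size averaging out as the cause of a discrepancy.

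We obtain such bounds from the mean and the variance of the diameter. The closest mathematical result is that of Johnson and Rogers \cite{jr}: the mode of a unimodal distribution lies within $\sqrt3$ standard deviations of its mean. It does not apply here, because microscopy gives the moments of one distribution and spectroscopy gives the mode of another, strongly reweighted one. Our tools are classical. They are Khinchine's decomposition of a unimodal function into level sets \cite{khin} and the counting of sign changes \cite{kn,dls,ent}.

Section~\ref{s:compare} states the discrepancy in Si. The bounds are derived and evaluated in Sec.~\ref{s:phenom}, and Sec.~\ref{s:conc} discusses their scope.

\section{Comparison: Theory vs. Experiment}
\label{s:compare}
RKS fitted the gaps calculated by \"O\u{g}\"ut \textit{et al.} \cite{ogut} to $E=E_\infty+C/d^n$, with $n=1.22$ and $C=3.9$ (eV and nm). The gaps measured by van Buuren \textit{et al.} \cite{buuren} are much smaller. Let $d_0$ be the mean diameter and $sd_0$ its standard deviation. We write the gap inferred from an ensemble as
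\begin{equation}
E=E_\infty+R\,C/d_0^n ,
\end{equation}
so that $R$ contains the whole effect of the average. For a log-normal distribution with most probable diameter $d_m$, weighted by volume, RKS found the PL peak at
\begin{equation}
R=(d_m/d_0)^{n(2n+5)/3}=(1+s^2)^{-n(2n+5)/2}. \label{eq:rks}
\end{equation}
They matched the measurements with $d_m/d_0=0.7$. This corresponds to $R=0.34$, which we adopt as the value to be explained, and to $s=0.52$.

RKS noted that the samples may be less skewed than this. Their formula cannot say whether a much narrower distribution of another shape would serve equally well. Moreover, Ref.~\cite{buuren} reports band edges from x-ray absorption and photoemission rather than a PL peak. Such edges are customarily found by extrapolating the rising signal to the baseline. We therefore seek the smallest $R$ compatible with a given $s$, for each way of reading the gap from a spectrum.

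\section{Phenomenology}
\label{s:phenom}
Let $P(d)$ be the number density of diameters. A dot has a smooth upshift $\epsilon(d)$, with $\epsilon'<0$, and a brightness $w(d)>0$. The intrinsic line $S(\epsilon)$, before any single-dot broadening, obeys $S\,|\dd\epsilon|\propto wP\,\dd d$. Thus, up to normalization,
\begin{equation}
P(d)=\rho(d)\,\Sigma(d),\qquad \rho=|\epsilon'|/w,\qquad \Sigma(d)=S(\epsilon(d)). \label{eq:model}
\end{equation}
The RKS model has $\epsilon=C/d^n$ with $1\le n\le2$, and $w=d^3$. It gives $\rho\propto d^{-n-4}$.

Our only assumption on the shape of $P$ is that \emph{$S$ is single-peaked}. By this we mean that $S$ is bounded and integrable, does not decrease below some $\epsilon_p>0$, and does not increase above it. Any point of a flat top counts as a peak. In the RKS model this holds for the log-normal, Gaussian, gamma and Weibull distributions, among many others. We scale $S$ to unit height. For $0<u<1$ the set where $S>u$ is then an interval with ends $0\le\ell(u)\le\epsilon_p\le r(u)$, and $S$ is the integral over $u$ of the indicator functions of these intervals.

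\subsection{The peak}
For the moment $\epsilon(d)$ and $w(d)$ are arbitrary. Consider the distribution $P_f$ which is proportional to $\rho$ on $a<d<x$ and vanishes elsewhere. Its line is flat. Define
\begin{equation}
c=\frac{\int_a^x d\,(d-a)\rho\,\dd d}{\int_a^x (d-a)\rho\,\dd d},\qquad g(d)=(d-a)(d-c).
\end{equation}
Then $a<c<x$ and $\int_a^x g\rho\,\dd d=0$. Suppose that another ensemble satisfies
\begin{equation}
\Sigma(d)\le\Sigma(c)\ \ (a<d<c),\qquad \Sigma(d)\ge\Sigma(c)\ \ (c<d<x). \label{eq:cut}
\end{equation}
The product $g\,[\Sigma-\Sigma(c)]$ is non-negative inside $(a,x)$, and $g$ is non-negative outside. Hence
\begin{equation}
\int gP\,\dd d\ \ge\ \int_a^x g\rho\,\Sigma\,\dd d\ \ge\ \Sigma(c)\int_a^x g\rho\,\dd d=0 . \label{eq:basic}
\end{equation}
The first inequality is strict if $P$ has weight beyond $x$. For any normalized $P$ we also have
\begin{equation}
\int gP\,\dd d=s^2d_0^2-(d_0-a)(c-d_0). \label{eq:var}
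\end{equation}
This vanishes for $P_f$. An ensemble with the same mean and with $\int gP\,\dd d>0$ is therefore wider than $P_f$.

If the peak comes from dots larger than $x$, then $\Sigma$ does not decrease on $(0,x)$, so Eq.~(\ref{eq:cut}) holds, and $P$ has weight beyond $x$. We conclude that \emph{an ensemble with the mean of $P_f$ and no greater variance cannot peak below $\epsilon(x)$}. The limit is attained by $P_f$, and an arbitrarily small tilt of its line makes the peak unique. This result holds for every confinement law and every size-dependent yield. For constant $\rho$ it reduces to that of Ref.~\cite{jr}.

From here on we use the RKS model. Each comparison distribution will be scaled to have the same mean as $P$. Its smallest diameter $a$ is our unit of length and $C/a^n$ our unit of energy. Then $\epsilon=d^{-n}$, and an upshift $\epsilon$ corresponds to $R=\epsilon d_0^n$.

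It is convenient to introduce the two-step lines
\begin{equation}
S=1-t/y^n\ \ (0<\epsilon<y^n),\qquad S=1\ \ (y^n<\epsilon<1),\qquad S=0\ \ (\epsilon>1), \label{eq:two}
\end{equation}
with $0<t\le y^n<1$. Their size moments of order $j=0,1,2$ are proportional to
\begin{equation}
M_j=\frac{1-t\,y^{3-j}}{n+3-j},\qquad\text{so that}\qquad d_0=\frac{M_1}{M_0},\quad s^2=\frac{M_0M_2}{M_1^2}-1 . \label{eq:mom}
\end{equation}
The flat line is the case $t=y^n$, with $x=1/y$ and $c=(M_2-M_1)/(M_1-M_0)$. As $y$ falls from 1 to 0, its width passes continuously from 0 to
\begin{equation}
s_c=\frac{1}{\sqrt{(n+1)(n+3)}} . \label{eq:sc}
\end{equation}
Given $s<s_c$, fix $y$ by Eq.~(\ref{eq:mom}) with $t=y^n$. Every ensemble of width at most $s$ then obeys the sharp bound
\begin{equation}
R_{\rm peak}\ \ge\ R_p(s)=(yM_1/M_0)^n . \label{eq:Rp}
\end{equation}
For small $s$ one has $R_p\simeq1-\sqrt3\,ns$. The shift can thus be of first order in the width, whereas that of Eq.~(\ref{eq:rks}) is of second order.

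We next include a homogeneous line $L$ common to all dots. Let it be even and strictly decreasing in $|\epsilon|$, with a bounded continuous derivative. Gaussian, Lorentzian and Voigt lines of any width qualify. At a maximum $\epsilon_o$ of the convolution $S*L$,
\begin{equation}
0=(S*L)'(\epsilon_o)=\int_0^1\left[L(\epsilon_o-\ell)-L(\epsilon_o-r)\right]\dd u .
\end{equation}
The integrand has the sign of $(r-\ell)(\ell+r-2\epsilon_o)$. Some level $u$ therefore has $\ell+r\le2\epsilon_o$, which implies $\ell\le\epsilon_o$ and $r\le2\epsilon_o$.

Suppose that $\epsilon_o<x^{-n}$ and $2\epsilon_o<c^{-n}$. Then $r^{-1/n}>c$ and $\ell^{-1/n}>x$. Below $d=r^{-1/n}$ the function $\Sigma$ does not decrease and is at most $u$. From there to $d=\ell^{-1/n}$ it exceeds $u$. So Eq.~(\ref{eq:cut}) holds, $P$ has weight beyond $x$, and $P$ is wider than $P_f$. For widths at most $s$ the broadened peak thus satisfies
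\begin{equation}
R_{\rm peak}\ \ge\ R_b(s)=\min\left\{R_p(s),\ \tfrac12(d_0/c)^n\right\}. \label{eq:Rb}
\end{equation}
Where the first entry is the smaller, broadening leaves the sharp bound unchanged.

\subsection{The extrapolated edge}
Let each dot contribute a step at its own threshold. The signal is then $\int_0^\epsilon S$, which is steepest at $\epsilon_p$. The tangent there meets the baseline at
\begin{equation}
T=\epsilon_p-\int_0^{\epsilon_p}S\,\dd\epsilon=\int_0^1\ell(u)\,\dd u . \label{eq:T}
\end{equation}
For the line (\ref{eq:two}) this gives $T=t$.

The log-normal case shows that the distinction between edge and peak matters. There $\ln\epsilon$ is normally distributed, with standard deviation $\tau=n\sqrt{\ln(1+s^2)}$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The fraction of the line below its peak is $\Phi(-\tau)$, and the normalized peak height is $\phi(\tau)/(\tau\epsilon_p)$. Equation~(\ref{eq:rks}) is accordingly replaced by
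\begin{equation}
R_{\rm edge}=(1+s^2)^{-n(2n+5)/2}\left[1-\tau\,\Phi(-\tau)/\phi(\tau)\right]. \label{eq:lnedge}
\end{equation}

For general $P$ we keep $g=(d-1)(d-c)$, but regard $c$ as a parameter with $1<c<(n+3)/(n+1)$. Put $z=\epsilon^{1/n}$. Up to a positive factor, $\int gP\,\dd d=\int hS\,\dd\epsilon$, where $h=z(1-z)(1-cz)$. The primitive of $h$ is
\begin{equation}
H(\epsilon)=n\,\epsilon\,k(z),\qquad k(z)=\frac{z}{n+1}-\frac{(1+c)z^2}{n+2}+\frac{c\,z^3}{n+3}.
\end{equation}
On $(0,c^{-n})$ the function $H$ rises, being first convex and then concave. It then falls to
\[
H(1)=\frac{n}{n+2}\left(\frac1{n+1}-\frac{c}{n+3}\right)>0
\]
and rises again for $\epsilon>1$.

The line from the origin touches the concave part at $\epsilon_1=z_1^n$, where $z_1$ is the smaller root of $k'=0$. Let $\hat H$ equal $\epsilon H(\epsilon_1)/\epsilon_1$ up to $\epsilon_1$, equal $H$ from there to $c^{-n}$, and remain constant thereafter. It is concave, increases strictly up to $c^{-n}$, and satisfies $\hat H\ge H$ on $[0,1]$. Define $t$ and $t_0$ in $(0,c^{-n})$, and then $y$, by
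\begin{equation}
\hat H(t)=H(1),\qquad H(t_0)=H(1),\qquad y=\max\{z_1,\,t^{1/n}\}. \label{eq:ty}
\end{equation}
For these $t$ and $y$ the line (\ref{eq:two}) has
\[
\int hS\,\dd\epsilon=H(1)-t\,H(y^n)/y^n=H(1)-\hat H(t)=0 .
\]

Now take any ensemble with $T<t$. If $\epsilon_p<t_0$, Eq.~(\ref{eq:basic}) with $x=t_0^{-1/n}$ gives $\int gP\,\dd d>0$. If $\epsilon_p\ge t_0$, every level set has $r\ge t_0$ and hence $H(r)\ge H(1)$. It follows that
\[
H(r)-H(\ell)\ge H(1)-\hat H(\ell).
\]
For $\ell\le1$ this is a consequence of $\hat H\ge H$. For $\ell>1$ the left side is non-negative and the right side is negative. Integrating over $u$, and using Jensen's inequality with Eq.~(\ref{eq:T}), we obtain
\begin{equation}
\int hS\,\dd\epsilon\ \ge\ H(1)-\int_0^1\hat H(\ell)\,\dd u\ \ge\ H(1)-\hat H(T)>0 .
\end{equation}
In both cases Eq.~(\ref{eq:var}) shows that the ensemble is wider than the two-step ensemble of the same mean.

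As $c$ traverses its range, $t$ passes continuously from 1 to 0, and the width (\ref{eq:mom}) passes from 0 to $s_c$. Given $s<s_c$, choose $c$ to produce that width. Every ensemble of width at most $s$ then obeys
\begin{equation}
R_{\rm edge}\ \ge\ R_e(s)=t\,(M_1/M_0)^n , \label{eq:Re}
\end{equation}
with equality for the line (\ref{eq:two}). When $t^{1/n}\ge z_1$ this line is flat and $R_e=R_p$. Otherwise it has a pedestal reaching down to the bulk gap.

\subsection{The centroid}
The centroid of the line is $\langle d^{3-n}\rangle/\langle d^3\rangle$, where the brackets denote number averages. It is unaffected by homogeneous broadening of zero mean, even if that broadening is asymmetric or depends on size.

We compare $P$ with the distribution
\begin{equation}
P_*=(1-\theta)\,\delta(d-1)+\theta\,(n+3)\,d^{-n-4},\qquad d\ge1,
\end{equation}
whose moments are $\langle d^j\rangle_*=1+\theta j/(n+3-j)$. Its width increases from 0 to $s_c$ as $\theta$ goes from 0 to 1. For $0<s<s_c$ it has the same mean and variance as $P$ if
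\begin{equation}
d_0=1+\frac{\theta}{n+2}=\frac{n+2-\sqrt{1-s^2/s_c^2}}{(n+1)(1+s^2)} . \label{eq:theta}
\end{equation}

The difference $\nu=P-P_*$ then integrates every quadratic to zero. It is non-negative for $d<1$. For $d>1$ it equals $\rho$ times the difference between $\Sigma$ and a constant. Since $\Sigma$ is single-peaked, $\nu$ is positive there on one interval $(b_1,b_2)$ and non-positive elsewhere.

This interval is not empty. If it were, $(d-1)\nu$ would be non-positive with zero integral, forcing $P=P_*$, whereas $P$ has no delta function. Also $b_2$ is finite, for otherwise $(d-1)(d-b_1)\nu$ would have a positive integral. In particular $\langle d^3\rangle$ is finite.

Let $f$ satisfy $f'''\ge0$ and $|f|\le{\rm const}\,(1+d^3)$. Let $Q$ be the quadratic interpolating $f$ at $1$, $b_1$ and $b_2$, with a double node if $b_1=1$. The remainder formula gives
\[
f-Q=\tfrac16f'''(\xi)\,(d-1)(d-b_1)(d-b_2)
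\]
for some $\xi>0$ depending on $d$. Thus $(f-Q)\nu\le0$ everywhere, and integration yields
\begin{equation}
\langle f\rangle\le\langle f\rangle_* . \label{eq:three}
\end{equation}
For $1\le n\le2$ both $f=d^3$ and $f=-d^{3-n}$ are admissible. Hence $P_*$ has the lowest centroid.

An upper bound follows from the convexity of $\ln\langle d^j\rangle$ in $j$. Its mean slope on $[3-n,3]$ is at least that on $[1,2]$, so $\langle d^{3-n}\rangle/\langle d^3\rangle\le(\langle d\rangle/\langle d^2\rangle)^n$. Together,
\begin{equation}
R_c(s)\equiv\left(1+\frac{\theta}{n+2}\right)^{n}\frac{2n+(3-n)\theta}{2n+6\theta}\ \le\ R_{\rm cent}\ \le\ (1+s^2)^{-n}. \label{eq:Rc}
\end{equation}

Neither bound can be improved. The lower one is approached by giving the delta function in $P_*$ a small width on the side $d>1$. For the upper one, put a number fraction $1/(1+s^2)$ in a narrow flat line near a diameter $b$. Give the remainder the density $\propto\rho$ on $(\eta,b)$ and let $\eta\to0$. The line stays single-peaked, while the remainder collapses to $d=0$ and emits nothing.

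The function $R_c$ decreases with $s$, because for $\theta\le1$
\[
\frac{\dd\ln R_c}{\dd\theta}=\frac{n}{n+2+\theta}-\frac{n(n+3)}{(n+3\theta)\,[2n+(3-n)\theta]}\le0 .
\]
Its limit at $s_c$ is $\frac12[(n+3)/(n+2)]^n$.

\subsection{Rounded edges}
Equation~(\ref{eq:three}) also covers edges which are not steps. Let a dot with upshift $\epsilon$ contribute $(e-\epsilon)_+^\kappa$ at energy $e$, where $0<\kappa\le1$ and the subscript denotes the positive part. The case $\kappa=1/2$ is the density of states of a parabolic band. Here we take $1\le n\le3/2$.

Let $A(e)$ be the total signal, and suppose that no tangent to it meets the baseline above $T\ge0$. This means $A\ge(e-T)A'$. If $A$ has a single inflection point, we may take for $T$ the intercept of the steepest tangent.

Multiply the inequality by $(\beta-e)^{1-\kappa}$, with $\beta>T$, and integrate over $e<\beta$. Writing $e-T=(e-\epsilon)+(\epsilon-T)$ reduces each term to a beta integral. After removing the common factor $B(2-\kappa,1+\kappa)$ we find
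\begin{equation}
\int_0^\beta q\,S\,\dd\epsilon\ge0,\qquad q=(1-\kappa)(\beta-\epsilon)^2-2(\epsilon-T)(\beta-\epsilon).
\end{equation}
Since $q>0$ for $\epsilon>\beta$, the upper limit may be extended to infinity. Thus $\langle f\rangle\ge0$ for
\[
f=d^3q=\beta[(1-\kappa)\beta+2T]\,d^3-[(4-2\kappa)\beta+2T]\,d^{3-n}+(3-\kappa)\,d^{3-2n}.
\]
Each term has a non-negative third derivative, so Eq.~(\ref{eq:three}) gives $\langle f\rangle_*\ge0$.

The line of $P_*$ has a fraction $\theta(n+3)/(n+3\theta)$ of its weight uniform on $(0,1)$ and the rest at $\epsilon=1$. Its mean is $\mu=R_c/d_0^n$. Its standard deviation is $V\mu$, where
\begin{equation}
3V^2=1-\left[\frac{2n(1-\theta)}{2n+(3-n)\theta}\right]^2 .
\end{equation}
The condition $\langle f\rangle_*\ge0$ reads
\[
(1-\kappa)(\beta-\mu)^2-2(\mu-T)(\beta-\mu)+(3-\kappa)V^2\mu^2\ge0 .
\]
If $T<\mu$, this holds for all $\beta>\mu$, which requires $(\mu-T)^2\le(1-\kappa)(3-\kappa)V^2\mu^2$. In every case, therefore,
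\begin{equation}
R_{\rm edge}\ \ge\ R_\kappa(s)=R_c(s)\left[1-V\sqrt{(1-\kappa)(3-\kappa)}\right]. \label{eq:Rk}
\end{equation}
Both factors are non-negative and do not increase with $s$. We do not claim that this bound is sharp for $\kappa<1$.

\subsection{The critical width and the case of silicon}
The restriction $s<s_c$ is essential. Start from $P_*$ with $\theta=1$, whose line is flat down to the bulk gap. Add a number fraction $\zeta/D^2$ of dots, with density $\propto\rho$ on $(D,D+1)$. The line remains single-peaked. As $D\to\infty$ the mean diameter is unchanged and the variance increases by $\zeta$, so that any $s>s_c$ can be reached. The added dots have a volume proportional to $\zeta D$ and come to dominate the spectrum. Hence \emph{for every $s>s_c$ the peak, the edge (\ref{eq:T}) and the centroid can all lie arbitrarily close to the bulk gap}.

The same admixture, with small $\zeta$, can be made in a narrow ensemble at the price of a second peak. Thus the assumption of a single peak cannot be dropped either.

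For $n=1.22$ we have $s_c=0.327$. Table~\ref{t:one} lists the values of our formulas. At $s=0.2$, approximately the width found by microscopy in the samples of Ref.~\cite{niko}, the log-normal formula (\ref{eq:rks}) gives $R=0.84$. Other distributions reach $0.50$, but none gives a lower intrinsic peak or step edge.

\begin{table}[h]
\caption{The factor $R$ for $n=1.22$. The log-normal columns are Eqs.~(\ref{eq:rks}) and (\ref{eq:lnedge}). The next five are lower bounds for the peak, broadened peak, step edge, square-root edge and centroid. The last is the upper bound for the centroid.}
\label{t:one}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$s$ & log-normal peak & log-normal edge & $R_p$ & $R_b$ & $R_e$ & $R_{1/2}$ & $R_c$ & $(1+s^2)^{-n}$\\ \hline
0.10 & 0.96 & 0.82 & 0.77 & 0.46 & 0.77 & 0.74 & 0.95 & 0.99\\
0.15 & 0.90 & 0.72 & 0.64 & 0.43 & 0.64 & 0.60 & 0.90 & 0.97\\
0.20 & 0.84 & 0.63 & 0.50 & 0.40 & 0.50 & 0.48 & 0.85 & 0.95\\
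0.25 & 0.76 & 0.53 & 0.35 & 0.35 & 0.34 & 0.37 & 0.78 & 0.93\\
0.30 & 0.68 & 0.44 & 0.17 & 0.17 & 0.14 & 0.28 & 0.72 & 0.90\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limiting case $s=0.25$ can be checked directly. The flat line with $y=0.325$ has $s=0.2506$, $R_p=0.345$ and $\frac12(d_0/c)^n=0.369$. The choice $c=1.647$ in Eq.~(\ref{eq:ty}) gives $z_1=0.3731$, $t=0.2528$, $s=0.2503$ and $R_e=0.342$. Equations~(\ref{eq:Rc}) and (\ref{eq:Rk}) give $R_c=0.783$ and $R_{1/2}=0.371$ at $s=0.25$. All of these exceed the required $0.340$.

Thus \emph{no single-peaked ensemble with $s\le0.25$ yields the reduction required in Sec.~\ref{s:compare}}. This is so for the peak, with or without broadening, for step, square-root and linear edges, and for the centroid. The threshold is nearly exact, since the flat line with $y=0.319$ has $s=0.253$ and $R_p<0.34$. For a log-normal distribution, Eq.~(\ref{eq:lnedge}) reaches $0.34$ at $s=0.37$, or $d_m/d_0=0.83$, instead of the $s=0.52$ demanded by Eq.~(\ref{eq:rks}).

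\section{Conclusion}
\label{s:conc}
We have replaced the log-normal estimate of the size-averaged gap by the optimal bounds (\ref{eq:Rp}), (\ref{eq:Re}) and (\ref{eq:Rc}). They hold for every distribution with a single-peaked line, up to the exact critical width (\ref{eq:sc}). The argument for the peak extends to any confinement law and any size-dependent brightness.

For Si the bounds turn the proposal of RKS into a test which needs only the variance of a size histogram. If $s\le0.25$, size averaging alone cannot remove the discrepancy between Refs.~\cite{ogut} and \cite{buuren}. Part of it must then come from the surface, the shape, the size calibration or the calculation itself.

There are limits to this statement. We have taken the factor $0.34$ from the fit of RKS and have not reanalyzed the spectra or histograms of Ref.~\cite{buuren}. Applying the edge bounds to that experiment presumes volume weighting and a common exponent $n$ for both band edges. Our treatment of extrapolated edges also omits instrumental broadening.

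The centroid is the most reliable of the three observables. By Eq.~(\ref{eq:Rc}), a measured centroid fixes the single-dot upshift at the mean diameter to within $\pm2\%$ at $s=0.1$ and about $\pm6\%$ at $s=0.2$, with no model for the form of the distribution or of the homogeneous line. We suggest that it be reported, along with $d_0$ and $s$, whenever an ensemble is used to test a calculated gap.

\begin{thebibliography}{99}
\bibitem{efros} Al.~L. Efros and A.~L. Efros, Sov. Phys. Semicond. \textbf{16}, 772 (1982).
\bibitem{brus} L.~E. Brus, J. Chem. Phys. \textbf{79}, 5566 (1983).
\bibitem{john} G.~C. John and V.~A. Singh, Phys. Rev. B \textbf{50}, 5329 (1994).
\bibitem{yori} H. Yorikawa and S. Muramatsu, Appl. Phys. Lett. \textbf{71}, 644 (1997).
\bibitem{trwoga} P.~F. Trwoga, A.~J. Kenyon, and C.~W. Pitt, J. Appl. Phys. \textbf{83}, 3789 (1998).
\bibitem{rks} V. Ranjan, M. Kapoor, and V.~A. Singh, arXiv:cond-mat/0107451 (2001).
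\bibitem{meier} C. Meier, A. Gondorf, S. L\"uttjohann, A. Lorke, and H. Wiggers, J. Appl. Phys. \textbf{101}, 103112 (2007).
\bibitem{yu} Y. Yu \textit{et al.}, J. Phys. Chem. C \textbf{121}, 23240 (2017).
\bibitem{guerra} R. Guerra, F. Cigarini, and S. Ossicini, arXiv:1306.2785 (2013).
\bibitem{niko} V.~V. Nikolaev, N.~S. Averkiev, and M. Fujii, Appl. Phys. Lett. \textbf{108}, 153107 (2016).
\bibitem{ferreira} D.~L. Ferreira \textit{et al.}, arXiv:1710.01376 (2017).
\bibitem{horowitz} J.~R. Horowitz \textit{et al.}, arXiv:2602.02757 (2026).
\bibitem{jr} N.~L. Johnson and C.~A. Rogers, Ann. Math. Statist. \textbf{22}, 433 (1951).
\bibitem{khin} See S. Dharmadhikari and K. Joag-Dev, \textit{Unimodality, Convexity, and Applications} (Academic, Boston, 1988), Chap.~1.
\bibitem{kn} S. Karlin and A. Novikoff, Pacific J. Math. \textbf{13}, 1251 (1963).
\bibitem{dls} M. Denuit, C. Lef\`evre, and M. Shaked, Math. Inequal. Appl. \textbf{1}, 585 (1998).
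\bibitem{ent} A. Eskenazis, P. Nayar, and T. Tkocz, arXiv:1801.07597 (2018).
\bibitem{ogut} S. \"O\u{g}\"ut, J.~R. Chelikowsky, and S.~G. Louie, Phys. Rev. Lett. \textbf{79}, 1770 (1997).
\bibitem{buuren} T. van Buuren, L.~N. Dinh, L.~L. Chase, W.~J. Siekhaus, and L.~J. Terminello, Phys. Rev. Lett. \textbf{80}, 3803 (1998).
\end{thebibliography}
\end{document}
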